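\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\oU}{\mathrm U}
\newcommand{\oO}{\mathrm O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{introproposition}[introtheorem]{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{example}{Example}

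\begin{document}

\title[The archimedean Rallis integral]{The archimedean factor of the Rallis inner product formula for discrete series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate in closed form the doubling zeta integral of a minimal $K$-type for discrete series of real classical groups, holomorphic or not. For unitary dual pairs of equal size, this gives the archimedean factor of the Rallis inner product formula for every discrete series.
\end{abstract}

\maketitle

\section{Introduction}

The Rallis inner product formula \cite{GQT} writes the Petersson norm of a global theta lift as a special L-value times finitely many local integrals of matrix coefficients. Arithmetic applications require the exact values of these integrals at the real places. This paper computes them for discrete series representations.

We begin with unitary groups. The remaining classical groups are the subject of Section \ref{other}. Fix a sequence of signs $\ep=(\ep_1,\dots,\ep_n)$, and call $\ep_j$ the \emph{colour} of $j$. Let $G\cong\oU(p,q)$ be the unitary group of the Hermitian matrix $\diag(\ep)$, and let $K\cong \oU(p)\times\oU(q)$ be the subgroup that preserves colours. For $g\in G$, write $g_{++}$ for the submatrix whose rows and columns have colour $+$.

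Fix integers $r_+,r_-\geq0$ with
\[
 m:=r_++r_-\geq n,\qquad\textrm{and put}\qquad \kappa:=\frac{m-n+1}{2}.
\]
Let $\omega$ be the oscillator representation for the dual pair $(G,\oU(r_+,r_-))$. We replace $G$ and $K$ by their connected covers of degree at most two on which $\det^{m/2}$ is defined. Let $\pi$ be the discrete series representation of $G$ whose Harish-Chandra parameter for the diagonal torus is
\[
 \lambda=(\lambda_1>\lambda_2>\dots>\lambda_n)\in(\kappa+\Z)^n.
\]
Every genuine discrete series representation of $\oU(p,q)$ is obtained from some $\ep$ and $\lambda$. Denote by $\tau$ the minimal $K$-type of $\pi$, by $\Lambda$ its highest weight, and by $v\in\tau$ a highest weight vector of norm one.

Choose $k$ so that $\lambda_j\geq 0$ on $I:=\{1,\dots,k\}$ and $\lambda_j\leq0$ on $J:=\{k+1,\dots,n\}$. Sorting by colour gives four \emph{classes} $I^\pm$, $J^\pm$. Put $\eta_j:=+$ on $I$, $\eta_j:=-$ on $J$, and $\delta_j:=\ep_j\eta_j$. We say that $i$ is \emph{inside} $j$ if $j<i\leq k$ or $k<i<j$. Define
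\begin{align*}
 g_j&:=\#\{i\textrm{ inside }j\mid \ep_i=\ep_j\},&
 o_j&:=\#\{i\textrm{ inside }j\mid \ep_i\neq\ep_j\},\\
 t_c&:=r_c-|I^c|-|J^{-c}|\quad(c=\pm),&
 \mu_j&:=\lambda_j+\eta_jo_j,
\end{align*}
and define the integers
\begin{equation}\label{ej}
 e_j:=|\lambda_j|+o_j-g_j+\frac{t_{-\delta_j}-t_{\delta_j}-1}{2}.
\end{equation}
Note that $t_++t_-=m-n$. We assume that
\begin{equation}\label{hyp}
 t_+\geq0,\qquad t_-\geq 0,\qquad e_j\geq0\ \textrm{ for all }j.
\end{equation}
The last condition holds as soon as $|\lambda_j|\geq\frac12(|t_+-t_-|+1)$ for all $j$. It is therefore automatic when $m=n$. In that case the first two conditions determine $(r_+,r_-)$, and this is the only signature of size $n$ to which $\pi$ lifts \cite{Li,Pa}. So \eqref{hyp} loses nothing when $m=n$. For $m>n$, the last condition holds whenever $|\lambda_j|\geq\kappa$ for all $j$, that is, whenever the infinitesimal character of the lift is regular.

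Under \eqref{hyp}, the Fock model of $\omega$ contains a joint harmonic $\phi$ of norm one which is a highest weight vector of weight $\Lambda$. It is a product of minors, written down in Section \ref{fock}. For $\operatorname{Re}\sigma\geq0$, put
\begin{equation}\label{zeta}
 Z(\sigma):=\int_G\la\omega(g)\phi,\phi\ra\,\overline{\la\pi(g)v,v\ra}\,|\det g_{++}|^{-2\sigma}\,dg .
\end{equation}
The Haar measure is fixed in Section \ref{measures}. The number $Z(0)$ is the local factor in the Rallis inner product formula. More generally, $Z(\sigma)$ is the doubling zeta integral \cite{PSR}, at the point $s=\frac{m-n}{2}+\sigma$, of the standard section through the Siegel-Weil section of $\phi\otimes\bar\phi$. Write $(a)_o:=a(a+1)\cdots(a+o-1)$.

\begin{introtheorem}\label{main}
The integral \eqref{zeta} converges absolutely, and
\[
 Z(\sigma)=\frac1{\dim\tau}\ \prod_{j=1}^n\frac{1}{(|\lambda_j|+\kappa+\sigma)_{o_j}}
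 \prod_{\substack{i\in I,\ j\in J\\ \ep_i\neq\ep_j}}\frac1{\mu_i-\mu_j+t_{-\ep_i}+\sigma}.
\]
\end{introtheorem}

Thus $1/Z(\sigma)$ is a polynomial of degree $pq$ with rational roots. Theorem \ref{main} has a consequence which involves no choice of measure. Denote by $\pr$ the orthogonal projection of $\omega$ onto its $\pi$-isotypic subspace.

\begin{introcorollary}\label{cor}
One has
\[
 \|\pr\phi\|^2=\dim\tau\cdot Z(0)\cdot\frac{\prod_{i<j}(\lambda_i-\lambda_j)}{\prod_{i<j,\ \ep_i=\ep_j}(\mu_i-\mu_j)}.
\]
Moreover, $\la\pr f,f'\ra$ is a rational number for all polynomials $f,f'$ with rational coefficients in the Fock model.
\end{introcorollary}

For holomorphic discrete series, doubling integrals have been computed by Garrett \cite{Ga} and Eischen-Liu \cite{EL} for unitary groups, and by Z.~Liu \cite{LZ} for symplectic groups. For general discrete series, J.-S.~Li \cite{Li} proved that $Z(0)$ is nonzero; see also Ichino \cite{Ic}. Harris \cite{Ha} used the theta correspondence to obtain period relations up to an undetermined archimedean constant (\emph{cf.}~the introduction of \cite{GHL}). The value $Z(0)$ for pairs of equal size was found by D.~Liu \cite{LD} when $G=\oU(2,1)$, and by Lin-Liu \cite{LL} when $G=\oU(n-1,1)$ and $\pi$ is holomorphic. These two papers are the closest earlier work, and to our knowledge no formula was available for a general discrete series. The Ichino-Ikeda integral for $\oU(n-1,1)\supset\oU(n-2,1)$, recently computed by Januszewski \cite{Ja}, is a different integral of the same kind. We do not treat the lifts with $m>n$ for which \eqref{hyp} fails.

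We now describe the method. It starts from Sun's proof \cite{Sun2} of the nonvanishing hypothesis at infinity, which has two key ingredients. Matrix coefficients of minimal $K$-types are positive on positive definite matrices \cite{Fl,Sun1}, so that an integral of them has no cancellation. A multiplicity one theorem then carries information from this one integral to the invariant functional under study. Li's proof that $Z(0)\neq0$ rests on the same positivity.

Our observation is that positivity yields the value of such an integral, and not only its sign. By Flensted-Jensen's formula, the minimal $K$-type coefficient is itself the integral of a positive function over a flag variety. The two integrations may be merged and reordered, and the discrete series then drops out.

To state this, let $G$ be any connected reductive group with a compact Cartan subgroup $T\subset K$, and let $\pi,\tau,\Lambda,v$ be as above. Let $\g_0=\mathfrak k_0\oplus\p_0$ be the Cartan decomposition, and let $U$ be the corresponding compact form of $G_\C$. Let $B=TAN$ be the Borel subgroup of $G_\C$ for which $\lambda$ is dominant. Put $N_K:=N\cap K_\C$ and $B_K:=TAN_K$, and define $a(x)\in A$ by $x\in U a(x)N$.

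\begin{introproposition}\label{key}
Let $\phi$ be a highest weight vector of weight $\Lambda$ and norm one for $K$ in a unitary representation $\omega$ of $G$. Let $w$ be a positive continuous $K$-bi-invariant function on $G$. Suppose that $E\geq0$ is a continuous function on $G_\C$ with
\[
 E(e^{X/2})=\la\omega(e^X)\phi,\phi\ra\,w(e^X)\quad\textrm{and}\quad E(uxb)=a(b)^{2\Lambda}E(x)
\]
for all $X\in\p_0$, $u\in U$, $x\in G_\C$ and $b\in B_K$. Then
\[
 \int_G\la\omega(g)\phi,\phi\ra\,\overline{\la\pi(g)v,v\ra}\,w(g)\,dg=\frac1{\dim\tau}\int_{N/N_K}E(x)\,dx,
\]
provided that the left hand side converges absolutely.
\end{introproposition}

For the oscillator representation, $E$ is a product of powers of Gram determinants. After a linear change of variables, its integral splits into beta integrals and Gindikin-Karpelevich integrals. This proves Theorem \ref{main}. Multiplicity one, here in the form of Howe duality, then spreads rationality from the vector $\phi$ to the whole Fock model.

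\begin{example}
Take $\ep=(+,-,+)$, $\lambda=(\frac52,\frac32,\frac12)$ and $(r_+,r_-)=(2,1)$. Then $\pi$ is a non-holomorphic discrete series of $\oU(2,1)$, with $\dim\tau=3$ and $(e_1,e_2,e_3)=(2,2,0)$. The space $N/N_K$ has coordinates $x_{12},x_{23}$, and for $\sigma=0$,
\[
 E(x)=(1+|x_{12}|^2)^{-4}(1+|x_{23}|^2)^{-3}.
\]
Its integral is $\frac13\cdot\frac12$. Hence $Z(0)=\frac1{18}$ and $\|\pr\phi\|^2=\frac19$.
\end{example}

The paper is arranged as follows. Section \ref{unip} evaluates the unipotent integrals that we need. Proposition \ref{key} is proved in Section \ref{ds}, and the function $E$ is computed in Section \ref{fock}. Theorem \ref{main} and Corollary \ref{cor} are deduced in Section \ref{proof}. Section \ref{other} states and proves the analog of Theorem \ref{main} for symplectic, orthogonal and quaternionic groups.

\section{Integrals over unipotent groups}\label{unip}

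\subsection{Pivots}
Throughout the paper, Lebesgue measure on $\C$ is normalized so that the unit disc has volume one. Thus
\begin{equation}\label{beta}
 \int_{\C^o}(1+|y|^2)^{-\alpha}\,dy=\frac{1}{(\alpha-o)_o}\qquad(\alpha>o).
\end{equation}

Let $H$ be a positive definite matrix indexed by an ordered set. Write $[H]_j$ for its principal minor on $\{i\leq j\}$ divided by that on $\{i<j\}$. Write $[H]^j$ for its principal minor on $\{i\geq j\}$ divided by that on $\{i>j\}$. For every invertible upper triangular matrix $b$,
\begin{equation}\label{piv}
 [b^*Hb]_j=|b_{jj}|^2[H]_j,\qquad [bHb^*]^j=|b_{jj}|^2[H]^j,\qquad [H^{-1}]_j=1/[H]^j .
\end{equation}

Now suppose that the indices are coloured. Write $H_c$ for the principal submatrix of colour $c$. For an invertible matrix $x$ and an index $j$ of colour $c$, put
\[
 P_j(x):=[(x^*x)_c]_j,\qquad Q_j(x):=[((x^*x)^{-1})_c]^j,\qquad D_c(x):=\det (x^*x)_c .
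\]
So $P_j(x)$ is the squared distance from column $j$ of $x$ to the span of the earlier columns of the same colour. Likewise, $Q_j(x)$ is the squared distance from row $j$ of $x^{-1}$ to the span of the later rows of the same colour. By Jacobi's identity,
\begin{equation}\label{jacobi}
 \det((x^*x)^{-1})_c=|\det x|^{-2}D_{-c}(x).
\end{equation}

In this section $N$ is the group of upper unitriangular matrices, and $N_K$ is its colour preserving subgroup. Each coset in $N/N_K$ has a unique representative with $x_{ij}=0$ whenever $i<j$ have the same colour. Lebesgue measure in the remaining entries is an invariant measure on $N/N_K$.

\begin{lem}\label{one}
Let $f_j$ be the number of indices after $j$ with the colour of $j$, and let $o_j$ be the number of indices before $j$ with the other colour. If $\alpha_j-f_j-o_j>0$ for all $j$ with $o_j>0$, then
\[
 \int_{N/N_K}\prod_jP_j(x)^{-\alpha_j}\,dx=\prod_j\frac{1}{(\alpha_j-f_j-o_j)_{o_j}} .
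\]
The same holds for the $Q_j$, with the words ``after'' and ``before'' interchanged.
\end{lem}

\begin{proof}
Let $l$ be the last index, and let $y\in\C^{o_l}$ consist of the free entries of the last column. Only $P_l$ depends on $y$, and $P_l=1+y^*Hy$. Here $H$ is the Gram matrix of the standard basis vectors of the other colour, taken modulo the earlier columns of colour $\ep_l$. Together these vectors and columns form a unitriangular matrix. Therefore $\det H=\prod_iP_i^{-1}$, the product being over $i<l$ of colour $\ep_l$.

By \eqref{beta}, integration in $y$ contributes $1/(\alpha_l-o_l)_{o_l}$ and lowers each of these $\alpha_i$ by one. The first assertion follows by induction. The second follows on taking the inverse transpose and reversing the order of the indices.
\end{proof}

\subsection{A factorization}
Cut the index set into an initial segment $I$ and its complement $J$. Write an element of $N$ accordingly as
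\begin{equation}\label{block}
 x=\begin{bmatrix}x_1&x_1M\\0&x_2\end{bmatrix},\qquad
 x^{-1}=\begin{bmatrix}x_1^{-1}&-Mx_2^{-1}\\0&x_2^{-1}\end{bmatrix}.
\end{equation}
Fix a colour $c$. Let $M_c$ be the submatrix of $M$ with rows in $I^c$ and columns in $J^{-c}$. Put
\[
 R:=((x_1^*x_1)^{-1})_c=\gamma\gamma^*,\qquad S:=(x_2^*x_2)_{-c}=\beta^*\beta,\qquad M_c=\gamma Y\beta,
\]
where $\gamma$ and $\beta$ are upper triangular with positive diagonal, and the last equation defines $Y$. Note that
\[
 \det R=\prod_{i\in I^c}Q_i(x_1),\qquad \det S=\prod_{j\in J^{-c}}P_j(x_2),
\]
and that
\begin{equation}\label{jac}
 dM_c=(\det R)^{|J^{-c}|}(\det S)^{|I^c|}\,dY .
\end{equation}

\begin{lem}\label{fact}
For $i\in I^c$ and $j\in J^{-c}$,
\begin{gather*}
 Q_i(x)=Q_i(x_1)\,[1+YY^*]^i,\qquad P_j(x)=P_j(x_2)\,[1+Y^*Y]_j,\\
 D_{-c}(x)=\det R\cdot\det S\cdot\det(1+YY^*).
\end{gather*}
\end{lem}

\begin{proof}
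By \eqref{jacobi}, the columns of $x$ indexed by $I^{-c}$ have Gram determinant $\det R$. Modulo their span, the columns indexed by $I^c$ have Gram matrix $R^{-1}$, by the Schur complement formula. Hence, modulo the same span, the columns indexed by $J^{-c}$ have Gram matrix
\[
 S+M_c^*R^{-1}M_c=\beta^*(1+Y^*Y)\beta .
\]
With \eqref{piv}, this gives the formulas for $P_j$ and $D_{-c}$. In the same way, the rows of $x^{-1}$ indexed by $I^c$ have Gram matrix
\[
 R+M_cS^{-1}M_c^*=\gamma(1+YY^*)\gamma^*
\]
modulo the rows indexed by $J^c$. This gives the formula for $Q_i$.
\end{proof}

\subsection{Gindikin-Karpelevich integrals}
Let $\bar V$ be opposite to the unipotent radical $V$ of a standard parabolic subgroup of a complex reductive group. Give $\bar V$ the Haar measure defined by Chevalley root vectors. The Gindikin-Karpelevich formula \cite[Chapter VII]{Kn} says that
\begin{equation}\label{gk}
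 \int_{\bar V}a(x)^{-2\xi}\,dx=\prod_{\alpha\textrm{ a root of }V}\frac1{\la\xi-\rho,\alpha^\vee\ra}
\end{equation}
for every real weight $\xi$ such that all the denominators are positive. As usual, $\rho$ is half the sum of the positive roots.

\begin{lem}\label{hua}
The following formulas hold whenever all the denominators are positive.

(a) Over the space of $a\times b$ matrices,
\[
 \int\prod_{i=1}^a([1+YY^*]^i)^{-\alpha_i}\prod_{j=1}^b([1+Y^*Y]_j)^{-\beta_j}\,dY=\prod_{i,j}\frac1{\alpha_i+\beta_j-i-(b-j)}.
\]

(b) Let $\iota=\pm1$ and $\zeta_i:=\alpha_i-i+\frac{1-\iota}2$. Over the space of $a\times a$ matrices with $Y^{\mathrm t}=\iota Y$,
\[
 \int\prod_{i=1}^a([1+YY^*]^i)^{-\alpha_i}\,dY=\prod_{i<j}\frac1{\zeta_i+\zeta_j}\cdot\prod_i\zeta_i^{-(1+\iota)/2}.
\]
\end{lem}

\begin{proof}
For $x=\left[\begin{smallmatrix}1&0\\Y&1\end{smallmatrix}\right]\in\GL_{b+a}(\C)$, the diagonal entries of $a(x)^2$ are the numbers $[1+Y^*Y]_j$, followed by the numbers $[(1+YY^*)^{-1}]_i=1/[1+YY^*]^i$. So (a) is \eqref{gk} with $\xi=(\beta_1,\dots,\beta_b,-\alpha_1,\dots,-\alpha_a)$.

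For (b), let $w_0$ be the antidiagonal permutation matrix. The matrices $x=\left[\begin{smallmatrix}1&0\\Y^*w_0&1\end{smallmatrix}\right]$ form the opposite Siegel radical of $\Sp_{2a}(\C)$ or $\SO_{2a}(\C)$, realized with an antidiagonal form. The first $a$ entries of $a(x)^2$ are the numbers $[1+YY^*]^i$ in reverse order. Apply \eqref{gk} with $\xi=(\alpha_a,\dots,\alpha_1)$, so that $\xi-\rho=(\zeta_a,\dots,\zeta_1)$.
\end{proof}

\section{Discrete series representations}\label{ds}

\subsection{Measures}\label{measures}
In this section $G$ is a connected finite cover of a linear reductive group with a compact Cartan subgroup. The notation is that of Proposition \ref{key}. Let $x\mapsto x^*$ be the antiholomorphic anti-involution of $G_\C$ with $U=\{x\mid x^*x=1\}$. Write $\rho=\rho_{\mathrm c}+\rho_{\mathrm{nc}}$ for the splitting into compact and noncompact roots. Then
\[
 \Lambda=\lambda+\rho_{\mathrm{nc}}-\rho_{\mathrm c},\qquad\textrm{and we put}\qquad \nu:=\lambda+\rho=\Lambda+2\rho_{\mathrm c}.
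\]

Choose root vectors $E_\alpha$ with $[E_\alpha,E_\alpha^*]=\alpha^\vee$. They give coordinates, and hence a Lebesgue measure, on $\n\cap\p$. Here $\n$ is the Lie algebra of $N$, and $\p$ is the complexification of $\p_0$. This measure determines an invariant measure $dx$ on $N/N_K$. Through $Y\mapsto Y+Y^*$ it also determines a measure $dX$ on $\p_0$. We give $K$ volume one, and normalize the Haar measure of $G$ by
\[
 dg=\mathcal J(X)\,dX\,dk\quad(g=e^Xk),\qquad \mathcal J(X):=\det\Big(\frac{\sinh\operatorname{ad}X}{\operatorname{ad}X}\Big|_{\p_0}\Big).
\]

\subsection{Positivity}
Let $\Phi(g)\in\operatorname{End}(\tau)$ be the compression of $\pi(g)$ to $\tau$. Flensted-Jensen's description of the discrete series (\cite[\S7]{Fl}; see also \cite[Chapter IX]{Kn} and \cite{Li}) says that
\begin{equation}\label{fj}
 \dim\tau\int_Ka(e^{X/2}bk)^{-2\nu}\,dk=\tr\big(\tau(b)^{-1}\,\Phi(e^X)\,(\tau(b)^{-1})^*\big)
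\end{equation}
for all $X\in\p_0$ and $b\in K_\C$. For a covering group, $\tau(b)$ is defined up to a root of unity, which cancels. The next lemma is the form in which we use the positivity of $\Phi(e^X)$. Write $\Pi_u$ for the orthogonal projection of $\tau$ onto a line $\C u$.

\begin{lem}\label{pos}
For all $X\in\p_0$,
\[
 \Phi(e^X)=\dim\tau\int_Ka(e^{X/2}k)^{-2\nu}\,\Pi_{\tau(k)v}\,dk .
\]
\end{lem}

\begin{proof}
For $x\in G_\C$, let $F(x)$ be the right hand side with $x$ in place of $e^{X/2}$. Fix $b\in K_\C$, and write $bk\in k'a'N_K$ with $k'\in K$ and $a'\in A$. Then
\begin{gather*}
 a(xbk)=a(xk')\,a',\qquad dk'=a'^{-4\rho_{\mathrm c}}\,dk,\\
 \Pi_{\tau(k)v}=a'^{2\Lambda}\,\tau(b)^{-1}\,\Pi_{\tau(k')v}\,(\tau(b)^{-1})^*.
\end{gather*}
Since $2\Lambda-2\nu=-4\rho_{\mathrm c}$, we get $F(xb)=\tau(b)^{-1}F(x)(\tau(b)^{-1})^*$. The left hand side of \eqref{fj} is $\tr F(e^{X/2}b)$. So $F(e^{X/2})-\Phi(e^X)$ has trace zero against every operator $(\tau(b)\tau(b)^*)^{-1}$. These operators span $\operatorname{End}(\tau)$, by Zariski density and the irreducibility of $\tau$.
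\end{proof}

\subsection{Unfolding}

\begin{lem}\label{unfold}
Let $\Theta\geq0$ be a continuous function on $G_\C$ such that $\Theta(uxb)=a(b)^{-4\rho_{\mathrm c}}\Theta(x)$ for $u\in U$ and $b\in B_K$. Then
\[
 \int_{\p_0}\Theta(e^{X/2})\,\mathcal J(X)\,dX=\int_{N/N_K}\Theta(x)\,dx .
\]
\end{lem}

\begin{proof}
The transformation law says that $\Theta$ is a density on $G_\C/B_K$. We compute its total mass in two ways. The map $G_\C/B_K\to G_\C/B=U/T$ has fibre $N/N_K$. So the mass is a constant multiple of the right hand side.

Integration along the fibres of $G_\C/B_K\to G_\C/K_\C$ gives the $U$-invariant function $f(x):=\int_K\Theta(xk)\,dk$ on a symmetric space. Let $\mathfrak a\subset\p_0$ be maximal abelian, and let $m_\alpha$ be the multiplicities of its roots in $\g_0$. The radial part of the invariant measure of $G_\C/K_\C$ at $e^H$, $H\in\mathfrak a$, is proportional to
\[
 \prod_{\alpha>0}|\sinh\alpha(H)\cosh\alpha(H)|^{m_\alpha}\,dH
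\]
by \cite[Theorem 2.6]{Fl}. As observed there, replacing $H$ by $H/2$ turns this into a multiple of the radial part of the Haar measure of $G$. So the mass is a constant multiple of $\int_{\p_0}f(e^{X/2})\mathcal J(X)\,dX$. This equals the left hand side, since $e^{X/2}k=k\,e^{\Ad(k^{-1})X/2}$.

The two sides therefore agree up to a constant independent of $\Theta$, which it remains to find. Mostow's decomposition $G_\C=U\exp(\p_0)\exp(i\mathfrak k_0)$ \cite{Mo} and the Iwasawa decomposition of $K_\C$ identify $\p_0$ with $U\backslash G_\C/N_KA$. The Iwasawa decomposition of $G_\C$ identifies this space with $N/N_K$. We obtain a diffeomorphism $\p_0\to N/N_K$. Its differential at $0$ sends $Y+Y^*$ to $Y$, because $\frac12(Y+Y^*)-Y$ lies in the Lie algebra of $U$. Hence this differential preserves our measures.

Every nonnegative continuous $T$-invariant function on $N/N_K$ extends to a function $\Theta$ as in the lemma. Letting its support shrink to the base point shows that the constant is one.
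\end{proof}

\subsection{Proof of Proposition \ref{key}}
Identify the $K$-span of $\phi$ with $\tau$ by $\phi\mapsto v$, and let $\Psi(g)$ be the compression of $\omega(g)$ to it. Average the integrand over $K\times K$. By Schur orthogonality, the integral over $G$ becomes
\[
 \frac1{(\dim\tau)^2}\int_{\p_0}\tr\big(\Psi(e^X)\Phi(e^X)^*\big)\,w(e^X)\,\mathcal J(X)\,dX .
\]
Put $\Theta(x):=a(x)^{-2\nu}E(x)$. This function satisfies the hypotheses of Lemma \ref{unfold}, and it equals $E$ on $N$. By Lemma \ref{pos},
\begin{align*}
 \tr\big(\Psi(e^X)\Phi(e^X)^*\big)\,w(e^X)
 &=\dim\tau\int_Ka(e^{X/2}k)^{-2\nu}\,\la\omega(k^{-1}e^Xk)\phi,\phi\ra\,w(e^X)\,dk\\
 &=\dim\tau\int_K\Theta(e^{\Ad(k^{-1})X/2})\,dk .
\end{align*}
The last integrand is nonnegative, so we may integrate over $\p_0$ first. The result does not depend on $k$, and Lemma \ref{unfold} completes the proof. \qed

\subsection{Projections}
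Let $\Xi$ denote Harish-Chandra's basic spherical function on $G$.

\begin{lem}\label{proj}
Let $\phi$ be as in Proposition \ref{key}, and assume that $|\la\omega(g)\phi,\phi\ra|$ is bounded by a multiple of $\Xi(g)$. Then the integral $Z:=\int_G\la\omega(g)\phi,\phi\ra\overline{\la\pi(g)v,v\ra}\,dg$ converges absolutely, and the $\pi$-isotypic projection of $\phi$ satisfies
\[
 \|\pr\phi\|^2=\dim\tau\cdot Z\cdot\frac{\prod_{\alpha>0}\la\lambda,\alpha^\vee\ra}{\prod_{\alpha>0\textrm{ compact}}\la\lambda+\rho_{\mathrm{nc}},\alpha^\vee\ra}.
\]
\end{lem}

\begin{proof}
Let $d(\pi)$ be the formal degree. The function $d(\pi)\overline{\la\pi(g)v,v\ra}$ is a self-adjoint idempotent of Harish-Chandra's Schwartz algebra. This gives the convergence. The representation generated by $\phi$ is tempered \cite[Theorem 1]{CHH}, and the idempotent acts on it as the projection onto the tensor product of $v$ with the multiplicity space of $\pi$. Since $\tau$ has multiplicity one in $\pi$, this projection sends $\phi$ to $\pr\phi$. Thus $\|\pr\phi\|^2=d(\pi)Z$.

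Harish-Chandra's formula \cite[\S3]{AS} reads
\[
 d(\pi)\operatorname{vol}(U/K)=\prod_{\alpha>0}\frac{\la\lambda,\alpha^\vee\ra}{\la\rho,\alpha^\vee\ra},
\]
where the compact dual $U/K$ carries the measure given by $dX$. Formula \eqref{gk} with $\xi=2\rho$ gives $\operatorname{vol}(U/T)=\prod_{\alpha>0}\la\rho,\alpha^\vee\ra^{-1}$, and likewise for $K/T$. Hence
\[
 d(\pi)=\frac{\prod_{\alpha>0}\la\lambda,\alpha^\vee\ra}{\prod_{\alpha>0\textrm{ compact}}\la\rho_{\mathrm c},\alpha^\vee\ra}.
\]
Now use Weyl's dimension formula for $\tau$, with $\Lambda+\rho_{\mathrm c}=\lambda+\rho_{\mathrm{nc}}$.
\end{proof}

\section{Harmonic test vectors}\label{fock}

\subsection{The Fock model}
We return to the unitary group of $\diag(\ep)$. Its complexification is $\GL_n(\C)$, and $N$, $N_K$ are the groups of Section \ref{unip}. Take $m$ columns, of which $r_+$ have sign $+$ and $r_-$ have sign $-$. The Fock model is the space $\mathcal P$ of polynomials in the entries $z_{ja}$ of an $n\times m$ matrix. The monomials are orthogonal, with $\|z^\alpha\|^2=\alpha!$.

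Put $(A_{ja},B_{ja}):=(z_{ja},\partial_{ja})$ if the colour of $j$ equals the sign of $a$, and $(A_{ja},B_{ja}):=(-\partial_{ja},z_{ja})$ otherwise. The complexified Lie algebras $\g=\mathfrak{gl}_n$ and $\g'=\mathfrak{gl}_m$ of the dual pair act by
\begin{equation}\label{action}
 E_{ij}\mapsto\tfrac12\sum_a(A_{ia}B_{ja}+B_{ja}A_{ia}),\qquad
 E'_{ab}\mapsto\tfrac12\sum_j(A_{ja}B_{jb}+B_{jb}A_{ja}).
\end{equation}
As a representation of $G$, we have $\omega=\omega_+\otimes\omega_-$, where $\omega_c$ involves the columns of sign $c$.

\subsection{The vector $\phi$}\label{vector}
In this section, $k$ is arbitrary and $e_1,\dots,e_n$ are any nonnegative integers which weakly decrease inwards within each class. We suppose that the indices $j$ with $e_j>0$ have been assigned distinct columns $a(j)$ of sign $\delta_j$.

For such $j$, let $C_j$ consist of $j$ and the indices $i$ of its class such that $j$ is inside $i$. Let $e_j'$ be the exponent of the next index inwards in the class, or $0$ if there is none. Put
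\[
 \phi_0:=\prod_{j:\ e_j>0}\Big(\det\big(z_{i,a(i')}\big)_{i,i'\in C_j}\Big)^{e_j-e_j'},\qquad \phi:=\phi_0/\|\phi_0\|.
\]
Then $\phi=\phi_+\otimes\phi_-$, where the unit vector $\phi_c$ in $\omega_c$ comes from the classes $I^c$ and $J^{-c}$.

Each row and each column of variables occurs in at most one class. So $\phi_c$ is killed by those operators in \eqref{action} that lower the degree by two. The rows of each minor form an initial segment of their colour (in $I$) or a final segment (in $J$). So $\phi_c$ is also killed by $E_{ij}$ when $i<j$ have the same colour. Thus $\phi_c$ is a harmonic highest weight vector for $K$. Its weight $\xi^c$ is given by
\begin{equation}\label{weight}
 \xi^c_j=\tfrac12\,c\,\ep_jr_c+\begin{cases}\eta_je_j&\textrm{if }\delta_j=c,\\0&\textrm{otherwise.}\end{cases}
\end{equation}
The weight of $\phi$ is $\xi:=\xi^++\xi^-$.

\subsection{Its matrix coefficient}
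For real $\sigma$ and $x\in\GL_n(\C)$, put
\begin{equation}\label{E}
 E_\sigma(x):=|\det x|^{m+2\sigma}\prod_{c=\pm}D_{-c}(x)^{-r_c-\sigma}\ \prod_{i\in I}Q_i(x)^{-e_i}\prod_{j\in J}P_j(x)^{-e_j}.
\end{equation}

\begin{lem}\label{coef}
The positive function $E_\sigma$ satisfies $E_\sigma(uxb)=a(b)^{2\xi}E_\sigma(x)$ for $u\in U$ and $b\in B_K$. For $X\in\p_0$,
\[
 E_\sigma(e^{X/2})=\la\omega(e^X)\phi,\phi\ra\,|\det(e^X)_{++}|^{-2\sigma}.
\]
Moreover, $|\la\omega(g)\phi,\phi\ra|\leq|\det g_{++}|^{-m}$ for all $g\in G$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{piv} and \eqref{weight}.

Let $C_+$ and $C_-$ be the two colour blocks of $\cosh X$. They are the colour blocks of both $e^X$ and $e^{-X}$, and $\det C_+=\det C_-$. Write $e^X$ as a product of a block unipotent element which raises the degree in $\omega_c$, an element $k_c\in K_\C$, and a block unipotent element which lowers the degree. The Schur complement formula shows that $k_c$ has blocks $C_c^{-1}$ in colour $c$ and $C_{-c}$ in colour $-c$.

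Let $\tau_c$ be the $K$-span of $\phi_c$. It consists of harmonic vectors, so the compression of $\omega_c(e^X)$ to $\tau_c$ is $\tau_c(k_c)$. Indeed, both operators are real analytic in $X$, and they have the same Taylor series at $0$. The highest weight coefficient of $\tau_c$ at the positive definite matrix $k_c$ is $\prod_j[k_c]_j^{\xi_j^c}$. By \eqref{piv} and \eqref{weight}, therefore,
\[
 \la\omega(e^X)\phi,\phi\ra=(\det C_+)^{-m}\prod_{i\in I}([C_{\ep_i}]^i)^{-e_i}\prod_{j\in J}([C_{\ep_j}]_j)^{-e_j}.
\]
This is $E_0(e^{X/2})$, and the formula for general $\sigma$ follows.

For the last assertion, we may conjugate by $K$ so that $C_\pm$ are diagonal, with entries at least one. Every weight of $\tau_c$ is the weight of the vacuum plus a nonnegative combination of weights of the variables, and $k_c$ contracts each variable. So $\tau_c(k_c)$ has norm at most $(\det C_+)^{-r_c}$. Now use the Cartan decomposition.
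\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $e_j$ be given by \eqref{ej}. Counting roots, we find that
\begin{equation}\label{rhos}
\begin{aligned}
 (\rho_{\mathrm{nc}})_j&=\eta_jo_j+\tfrac12(|J^{-\ep_j}|-|I^{-\ep_j}|),\\
 (\rho_{\mathrm c})_j&=\eta_j(g_j+\tfrac12)+\tfrac12(|J^{\ep_j}|-|I^{\ep_j}|).
\end{aligned}
\end{equation}
Consequently $\Lambda_j=\frac12\ep_j(r_+-r_-)+\eta_je_j$. Since $\Lambda$ is dominant for $K$, the $e_j$ weakly decrease inwards within each class. By \eqref{hyp} there are enough columns of each sign. So Section \ref{vector} provides a vector $\phi$, and its weight is $\Lambda$.

Let $H\in\p_0$, and let $\theta$ be the sum of the positive eigenvalues of the matrix $H$. Half the sum of the positive eigenvalues of $\operatorname{ad}H$ is at most $(n-1)\theta$, so that $\Xi(e^H)\geq e^{-(n-1)\theta}$. On the other hand, $|\det(e^H)_{++}|\geq 2^{-n}e^{\theta}$. As $m\geq n$, Lemma \ref{coef} shows that Lemma \ref{proj} applies to $\phi$. Since $|\det g_{++}|\geq1$, the integral $Z(\sigma)$ converges absolutely for $\operatorname{Re}\sigma\geq0$. It is continuous there and holomorphic in the interior, so we may assume that $\sigma$ is real. Proposition \ref{key} and Lemma \ref{coef} then give
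\[
 \dim\tau\cdot Z(\sigma)=\int_{N/N_K}E_\sigma(x)\,dx .
\]

We use the coordinates \eqref{block}. The measure is $dx_1\,dx_2\,dM_+\,dM_-$, where $x_1$ and $x_2$ run over the analogs of $N/N_K$ for $I$ and $J$. Apply Lemma \ref{fact} and \eqref{jac} for both colours. The variables separate, and the integral becomes the product of
\[
 \int\prod_{c=\pm}\prod_{i\in I^c}Q_i(x_1)^{-(e_i+r_c+\sigma-|J^{-c}|)}\,dx_1,\qquad
 \int\prod_{c=\pm}\prod_{j\in J^{-c}}P_j(x_2)^{-(e_j+r_c+\sigma-|I^c|)}\,dx_2,
\]
and, for $c=\pm$, of
\[
 \int\prod_{i\in I^c}([1+YY^*]^i)^{-(e_i+r_c+\sigma)}\prod_{j\in J^{-c}}([1+Y^*Y]_j)^{-e_j}\,dY .
\]

Lemma \ref{one} evaluates the first two integrals. In its notation, $f_j$ is the size of the class of $j$ minus $g_j+1$, and $o_j$ has the same meaning as in the Introduction. By \eqref{ej},
\[
 \alpha_j-f_j-o_j=e_j+g_j+t_{\delta_j}+1+\sigma-o_j=|\lambda_j|+\kappa+\sigma>0 .
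\]
This gives the first product in Theorem \ref{main}.

Lemma \ref{hua}(a) evaluates the last two integrals. The denominator attached to $i\in I^c$ and $j\in J^{-c}$ is
\[
 e_i+e_j+r_c+\sigma-(|I^c|-g_i)-(|J^{-c}|-g_j-1).
\]
By \eqref{ej} it equals $\mu_i-\mu_j+t_{-c}+\sigma$, which is positive. This gives the second product and proves Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
The formula follows from Lemma \ref{proj} and \eqref{rhos}. In particular, $\|\pr\phi_0\|^2$ is a nonzero rational number.

By Howe duality \cite{Ho}, there is only one $\g\times\g'$-submodule $\mathcal N\subset\mathcal P$ such that $\mathcal P/\mathcal N$ is irreducible and $\pi$-isotypic. Also, every $\pi$-isotypic quotient of $\mathcal P$ has finite length. The quotient $\pr(\mathcal P)$ is nonzero and unitary, hence semisimple. It is therefore equal to $\mathcal P/\mathcal N$.

Let $\varsigma\in\operatorname{Aut}(\C)$ act on the coefficients of polynomials. It commutes with the operators \eqref{action}. The twist by $\varsigma$ of the Harish-Chandra module of $\pi$ has the same $K$-types. A discrete series representation is determined by its minimal $K$-type among all irreducible modules \cite{Vo}, so the twist is isomorphic to the original module. Hence $\varsigma(\mathcal N)=\mathcal N$.

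Consider the bilinear form $\mathcal B(f,f'):=\la\pr f,\pr\bar{f'}\ra$. It factors through $\mathcal P/\mathcal N$ in each variable. It is contravariant for the anti-involution $E_{ij}\mapsto\ep_i\ep_jE_{ji}$ of $\g$ and for its analog for $\g'$, and both are defined over $\mathbb Q$. The form $\varsigma\mathcal B(\varsigma^{-1}f,\varsigma^{-1}f')$ has the same properties. By Schur's lemma for the admissible irreducible module $\mathcal P/\mathcal N$, the two forms are proportional. They take the same nonzero value at $(\phi_0,\phi_0)$, so they are equal. Thus $\mathcal B(f,f')$ is fixed by $\operatorname{Aut}(\C)$ when $f$ and $f'$ have rational coefficients.
\end{proof}

\section{The case of the other classical groups}\label{other}

\subsection{The result}
The notation of this section differs a little from the above. Let $d=2n$ or $2n+1$, put $I:=\{1,\dots,n\}$, and put $j':=d+1-j$. Give $\C^d$ a symmetric or alternating form with antidiagonal Gram matrix, whose $(j,j')$ entry is $1$ for $j\leq j'$. Let $G_\C$ be the identity component of its isometry group. Colour $\{1,\dots,d\}$ in one of the following two ways, and let $G$ be the identity component of the intersection of $G_\C$ with the unitary group of $\diag(\ep)$.

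\emph{Type 1:} $d=2n$ and $\ep_{j'}=-\ep_j$. Then $G=\Sp(2n,\R)$ if the form is alternating, and $G=\SO^*(2n)$ if it is symmetric. Put $\iota:=1$ in the first case and $\iota:=-1$ in the second.

\emph{Type 2:} $\ep_{j'}=\ep_j$, and the middle index has colour $+$ if $d$ is odd. Then $G=\SO(p,q)^\circ$ with $q$ even if the form is symmetric, and $G=\Sp(p,q)$ if it is alternating.

Let $\pi$ be a discrete series representation of $G$, or of the metaplectic cover of $\Sp(2n,\R)$, with parameter $\lambda_1>\dots>\lambda_n\geq0$. By varying the colours we get all discrete series of these groups, up to conjugation by $\oO(p,q)$ in the even orthogonal case. For $j\in I$, define $g_j$, $o_j$ and $\mu_j=\lambda_j+o_j$ as in the Introduction, with $k=n$.

Let $\omega$ be the oscillator representation for the pair $(G,G')$ in the table below. In type 1, the numbers $r_\pm$ are integers, except that half-integers are allowed when $\iota=1$. We put $m:=r_++r_-$ and $t_c:=r_c-|I^c|$. We assume that $t_\pm\geq0$, and that the numbers
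\[
 e_j:=\Lambda_j-(r_+-r_-)\ep_j
\]
are nonnegative integers. Nonnegativity is automatic if $\lambda_n\geq|t_+-t_-|+\frac{1-\iota}2$, by \eqref{e1} below. In type 2 we put $e_j:=\Lambda_j$, and the only assumption is that $m\geq n$.

In both types there is a harmonic highest weight vector $\phi$ of weight $\Lambda$ and norm one, which is described in Section \ref{lastproof}. Define $Z(\sigma)$ by \eqref{zeta}, with the exponent $-2\sigma$ replaced by $-\sigma$. Put
\begin{gather*}
 \zeta_j:=\mu_j+t_{-\ep_j}+\frac\sigma2,\qquad
 L_1:=\prod_{\substack{i<j\textrm{ in }I\\ \ep_i=\ep_j}}(\zeta_i+\zeta_j)\qquad\textrm{in type 1},\\
 L_2(h):=\prod_{i\in I^-,\ j\in I^+}(\mu_i+\mu_j+m-n+h+\sigma)\qquad\textrm{in type 2},
\end{gather*}
and define $\kappa$ and $L(\sigma)$ as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l|l}
 G&G'&\kappa&L(\sigma)\\ \hline
 \Sp(2n,\R)&\oO(2r_+,2r_-)&m-n&L_1\prod_{j\in I}\zeta_j\\
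 \SO^*(2n)&\Sp(r_+,r_-)&m-n+1&L_1\\
 \SO(p,q)^\circ,\ d\textrm{ even}&\Sp(2m,\R)&m-n+1&L_2(1)\\
 \SO(p,q)^\circ,\ d\textrm{ odd}&\Sp(2m,\R)&m-n+\frac12&L_2(1)\prod_{i\in I^-}2(\mu_i+\kappa+\sigma)\\
 \Sp(p,q)&\oO^*(2m)&m-n&L_2(-1)
\end{array}
\]

\begin{introtheorem}\label{main2}
For $\operatorname{Re}\sigma\geq0$, the integral $Z(\sigma)$ converges absolutely, and
\[
 Z(\sigma)=\frac1{\dim\tau\cdot L(\sigma)}\ \prod_{j=1}^n\frac1{(\lambda_j+\kappa+\sigma)_{o_j}} .
\]
The norm of $\pr\phi$ is given by Lemma \ref{proj}, with $Z=Z(0)$.
\end{introtheorem}

\subsection{The proof}\label{lastproof}
The group $G'$ contains $\oU(r_+,r_-)$, where we take $(r_+,r_-):=(0,m)$ in type 2. By the see-saw principle, $\omega|_G$ is the restriction of the representation of Section \ref{fock} for the unitary group of $\C^d$. We use Section \ref{vector} with $k=n$. In type 1, we place the exponent $e_j$ at each $j\in I$. In type 2, we place $e_j$ at $j$ if $j\in I^-$, and at $j'$ if $j\in I^+$. All other exponents are zero. By \eqref{weight}, the resulting vector $\phi$ has weight $\Lambda$ for $K$.

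If $r_c$ is a half-integer, we carry out this construction with $\lfloor r_c\rfloor$ columns. We then tensor with the vacuum of the oscillator representation of $\Sp(2n,\R)$ of weight $c\,\ep/2$. The square of its coefficient is the coefficient of the vacuum in one column. So Lemma \ref{coef} remains valid on $G$, with the half-integer $r_c$ in \eqref{E}.

The Lie algebra of $G_\C$ is $\operatorname{Sym}^2\C^d$ or $\wedge^2\C^d$. In the notation of Section \ref{proof}, half the sum of the positive eigenvalues of $\operatorname{ad}H$ is therefore at most $n\theta$. As $m\geq n$, Lemma \ref{proj} applies, and we may again assume that $\sigma$ is real. By Proposition \ref{key}, it remains to integrate $E_{\sigma/2}$ over $N/N_K$, where $N$ now consists of the unitriangular elements of $G_\C$.

Write $x\in N$ as the product of an element $x_1$ of the Levi factor $\GL_n(\C)$ and an element of the unipotent radical. Modulo $N_K$, we may take the latter to be $\exp W$ with $W\in\p$, and the measure is $dx_1\,dW$. The Levi element has last diagonal block $w_0(x_1^{\mathrm t})^{-1}w_0$. Write $R_c$ for the matrix $R$ of Lemma \ref{fact} in colour $c$.

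\emph{Type 1.} Counting roots gives
\begin{equation}\label{e1}
 e_j=\mu_j-g_j+\tfrac{\iota-1}2+t_{-\ep_j}-t_{\ep_j}.
\end{equation}
The set $J^{-c}$ is the mirror image of $I^c$. In Lemma \ref{fact} we have $S=w_0R_c^{\mathrm t}w_0$ and $\beta=w_0\gamma^{\mathrm t}w_0$. The coordinates of $W$ are the two matrices $M_cw_0$, which are symmetric if $\iota=1$ and skew if $\iota=-1$. Since $M_cw_0=\gamma(Yw_0)\gamma^{\mathrm t}$, the matrix $Yw_0$ has the same symmetry, and
\[
 dM_c=(\det R_c)^{|I^c|+\iota}\,dY,\qquad D_{-c}(x)=(\det R_c)^2\det(1+YY^*).
\]
So the variables separate. For $j\in I^c$, the exponent of $Q_j(x_1)^{-1}$ is
\[
 \alpha_j=e_j+2r_c+\sigma-|I^c|-\iota .
\]
By \eqref{e1}, $\alpha_j-f_j-o_j=\lambda_j+\kappa+\sigma$, and Lemma \ref{one} gives the product over $j$ in Theorem \ref{main2}. The two integrals in $Y$ are those of Lemma \ref{hua}(b), with exponents $e_j+r_c+\frac\sigma2$. The index $j$ has position $|I^c|-g_j$ in its class. By \eqref{e1}, the numbers $\zeta$ of that lemma are the $\zeta_j$ defined above. These two integrals therefore contribute $1/L(\sigma)$.

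\emph{Type 2.} Counting roots gives
\begin{equation}\label{e2}
 e_j+g_j-\mu_j=\begin{cases}0&\textrm{for }\SO(p,q)^\circ,\ d\textrm{ even},\\-\ep_j/2&\textrm{for }\SO(p,q)^\circ,\ d\textrm{ odd},\\-1&\textrm{for }\Sp(p,q).\end{cases}
\end{equation}
In particular $e_j\geq0$. For $x\in G_\C$, the matrix $(x^*x)^{-1}$ is conjugate to the transpose of $x^*x$ by the Gram matrix, which preserves colours. So $D_+=D_-$ by \eqref{jacobi}, and
\[
 E_{\sigma/2}(x)=D_+(x)^{-m-\sigma}\prod_{i\in I^-}Q_i(x)^{-e_i}\prod_{j\in I^+}P_{j'}(x)^{-e_j}.
\]
Only Lemma \ref{fact} for $c=-$ is needed. The set $J^+$ is the mirror image of $I^+$, together with the middle index if $d$ is odd.

The matrix $W$ reverses colours. Its square vanishes if $d$ is even. If $d$ is odd, its square passes through the middle index, and so kills the basis vectors of colour $+$. In both cases $\exp W$ agrees with $1+W$ on these vectors. It follows that $M_-$ is the $I^-\times J^+$ block of $W$. It also follows that $S=w_0R_+^{\mathrm t}w_0$, bordered by a diagonal entry $1$ if $d$ is odd. Hence $P_{j'}(x_2)=Q_j(x_1)$ for $j\in I^+$, and $\det S=\det R_+$.

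The block $M_-$ is arbitrary and determines $W$. We have $dW=dM_-$ if $d$ is even. If $d$ is odd, the normalized short root vectors have entries $\pm\sqrt2$, and so $dW=2^{-|I^-|}dM_-$.

By Lemma \ref{fact} and \eqref{jac}, the variables separate once more. The exponent of $Q_j(x_1)^{-1}$ is
\[
 \alpha_j=\begin{cases}e_j+m+\sigma-|J^+|&\textrm{if }j\in I^-,\\ e_j+m+\sigma-|I^-|&\textrm{if }j\in I^+.\end{cases}
\]
In each case \eqref{e2} gives $\alpha_j-f_j-o_j=\lambda_j+\kappa+\sigma$, and Lemma \ref{one} gives the product over $j$ in Theorem \ref{main2}. The integral in $Y$ is that of Lemma \ref{hua}(a). Its denominator for the row $i\in I^-$ and the column $j'$, $j\in I^+$, is
\[
 e_i+g_i+e_j+g_j+m-n+1+\sigma .
\]
If $d$ is odd, the denominator for the row $i$ and the middle column is
\[
 e_i+g_i+m-n+\sigma=\mu_i+\kappa+\sigma .
\]
All these numbers are positive. By \eqref{e2}, their product, multiplied by $2^{|I^-|}$ when $d$ is odd, is $L(\sigma)$. This completes the proof of Theorem \ref{main2}.

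\begin{thebibliography}{Sun2}

\bibitem[AS]{AS} M. Atiyah and W. Schmid, \textit{A geometric construction of the discrete series for semisimple Lie groups}, Invent. Math. 42 (1977), 1-62.

\bibitem[CHH]{CHH} M. Cowling, U. Haagerup and R. Howe, \textit{Almost $L^2$ matrix coefficients}, J. reine angew. Math. 387 (1988), 97-110.

\bibitem[EL]{EL} E. Eischen and Z. Liu, \textit{Archimedean zeta integrals for unitary groups}, J. reine angew. Math. 813 (2024).

\bibitem[Fl]{Fl} M. Flensted-Jensen, \textit{Discrete series for semisimple symmetric spaces}, Ann. of Math. (2) 111 (1980), 253-311.

\bibitem[GQT]{GQT} W. T. Gan, Y. Qiu and S. Takeda, \textit{The regularized Siegel-Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. 198 (2014), 739-831.

\bibitem[Ga]{Ga} P. Garrett, \textit{Values of archimedean zeta integrals for unitary groups}, in Eisenstein Series and Applications, Progr. Math. 258, Birkh\"auser, 2008.

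\bibitem[GHL]{GHL} H. Grobner, M. Harris and J. Lin, \textit{Factorization of periods, construction of automorphic motives and Deligne's conjecture over CM-fields}, arXiv:2509.02303.

\bibitem[Ha]{Ha} M. Harris, \textit{Cohomological automorphic forms on unitary groups, II: period relations and values of L-functions}, in Harmonic Analysis, Group Representations, Automorphic Forms and Invariant Theory, World Scientific, 2007.

\bibitem[Ho]{Ho} R. Howe, \textit{Transcending classical invariant theory}, J. Amer. Math. Soc. 2 (1989), 535-552.

\bibitem[Ic]{Ic} A. Ichino, \textit{Theta lifting for discrete series representations of real unitary groups}, arXiv:2002.09148.

\bibitem[Ja]{Ja} F. Januszewski, \textit{The archimedean Ichino-Ikeda constant for $U(n-1,1)\supset U(n-2,1)$ and period relations of Grobner, Harris and Lin}, arXiv:2611.39944.

\bibitem[Kn]{Kn} A. Knapp, \textit{Representation Theory of Semisimple Groups: An Overview Based on Examples}, Princeton University Press, 1986.

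\bibitem[Li]{Li} J.-S. Li, \textit{Theta lifting for unitary representations with non-zero cohomology}, Duke Math. J. 61 (1990), 913-937.

\bibitem[LL]{LL} B. Lin and D. Liu, \textit{Archimedean zeta integrals on $U(n,1)$}, arXiv:1601.06511.

\bibitem[LD]{LD} D. Liu, \textit{Archimedean zeta integrals on $U(2,1)$}, arXiv:1503.06730.

\bibitem[LZ]{LZ} Z. Liu, \textit{The doubling archimedean zeta integrals for $p$-adic interpolation}, arXiv:1904.07121.

\bibitem[Mo]{Mo} G. D. Mostow, \textit{Some new decomposition theorems for semi-simple groups}, Mem. Amer. Math. Soc. 14 (1955), 31-54.

\bibitem[Pa]{Pa} A. Paul, \textit{Howe correspondence for real unitary groups}, J. Funct. Anal. 159 (1998), 384-431.

\bibitem[PSR]{PSR} I. Piatetski-Shapiro and S. Rallis, \textit{L-functions for the classical groups}, in Lecture Notes in Math. 1254, Springer, 1987.

\bibitem[Sun1]{Sun1} B. Sun, \textit{Positivity of matrix coefficients of representations with real infinitesimal characters}, Isr. J. Math. 170 (2009), 395-410.

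\bibitem[Sun2]{Sun2} B. Sun, \textit{The nonvanishing hypothesis at infinity for Rankin-Selberg convolutions}, J. Amer. Math. Soc. 30 (2017), 1-25.

\bibitem[Vo]{Vo} D. Vogan, \textit{The algebraic structure of the representation of semisimple Lie groups I}, Ann. of Math. (2) 109 (1979), 1-60.

\end{thebibliography}
\end{document}
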